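\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ii}{\mathrm{i}}

\title[Stanley--Wilf and F\"uredi--Hajnal limits]{Stanley--Wilf limits,
F\"uredi--Hajnal limits, and the Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Stanley--Wilf limit of every pattern of length at least
two is less than $1.91$ times the square of its F\"uredi--Hajnal limit.
This improves Cibulka's constant $2.88$ and answers the recent question of
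whether the best constant is less than $2$. The proof covers the dots of a
permutation by a random subset of the square, whose area is controlled by
the spectrum of the critical Ising chain. We also obtain the corresponding
bound for all permutation classes with sparse contractions. Finally, we
show that for such classes the constant cannot be lowered to $0.9$.
\end{abstract}

\maketitle

\section{Preliminaries}\label{sec:prelim}

The aim of this paper is to sharpen the comparison between two constants
attached to a forbidden pattern. One is the exponential growth rate of the
number of permutations that avoid the pattern. The other is the greatest
density of a $0$--$1$ matrix that avoids it. The first is at most a constant
multiple of the square of the second, and we show that this multiple is less
than $2$. We do not determine its exact value.

\subsection{Patterns}\label{subsec:patterns}
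We draw a permutation $\sigma\in\Sym_n$ on an $n\times n$ board, with dots at
the positions $(i,\sigma(i))$. Rows are always numbered from the bottom. The
permutation $\sigma$ \emph{contains} a pattern $\tau\in\Sym_k$ if some $k$ of
its dots have the same relative order as the dots of $\tau$, and
\emph{avoids} $\tau$ otherwise. We write $\Sym_n(\tau)$ for the set of
$\tau$-avoiding members of $\Sym_n$. All forbidden patterns below have length
$k\ge2$, and the letter $\pi$ is reserved for the number $3.14\dots$

The \emph{direct sum} $\sigma\oplus\sigma'$ is obtained by putting the board
of $\sigma'$ above and to the right of the board of $\sigma$. In the
\emph{skew sum} it is put below and to the right. No pattern is both a direct
sum and a skew sum of two nonempty patterns. Using this fact, Arratia
\cite{Arratia} showed that $|\Sym_n(\tau)|$ is supermultiplicative in $n$, so
that the \emph{Stanley--Wilf limit} of $\tau$ satisfies
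\begin{equation}\label{eq:SW}
s_\tau=\lim_{n\to\infty}|\Sym_n(\tau)|^{1/n}=\sup_{n\ge1}|\Sym_n(\tau)|^{1/n}.
\end{equation}

A \emph{permutation class} is a set $\C$ of permutations that includes every
pattern contained in one of its members. We put $\C_n=\C\cap\Sym_n$ and call
$\gr(\C)=\limsup_{n\to\infty}|\C_n|^{1/n}$ its \emph{upper growth rate}.

\subsection{Forbidden matrices}\label{subsec:matrices}
A $0$--$1$ matrix \emph{contains} $\tau\in\Sym_k$ if it has $k$ ones, in
distinct rows and distinct columns, in the same relative order as the dots of
$\tau$. Let $\ex_\tau(a,b)$ be the largest number of ones in a matrix with $a$
rows and $b$ columns that does not contain $\tau$. F\"uredi and Hajnal
\cite{FH} asked whether $\ex_\tau(n,n)=O(n)$, and Marcus and Tardos \cite{MT}
proved that this is so. The number
\[
c_\tau=\lim_{n\to\infty}\frac{\ex_\tau(n,n)}{n}
\]
is the \emph{F\"uredi--Hajnal limit} of $\tau$. The following relations
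between $s_\tau$ and $c_\tau$ are known.
\begin{itemize}
\item $s_\tau\le15^{c_\tau}$, by Klazar's contraction argument
\cite{Klazar}. Together with \cite{MT}, this shows that $s_\tau$ is finite.
\item $s_\tau\le2.88\,c_\tau^2$ and $c_\tau=O(s_\tau^{4.5})$, both due to
Cibulka \cite{Cibulka}. The second bound was improved to
$c_\tau=O(s_\tau^{2.75}\log s_\tau)$ by Cibulka and Kyn\v{c}l \cite{CK}.
\item If $\tau=12\cdots k$, then $s_\tau=(k-1)^2$ by Regev's theorem
\cite{Regev}, while $c_\tau=2(k-1)$ (see \cite{FH}).
\end{itemize}
Thus the exponent $2$ in Cibulka's first inequality cannot be lowered, and
what remains is to find the constant
\[
C_*=\sup_\tau\frac{s_\tau}{c_\tau^2}.
\]
The closest earlier work is the recent preprint \cite{Quadratic}, which
revisits the quadratic bound and leaves open whether $C_*<2$ (see Section 7
there). We answer this question in the affirmative.

In Section \ref{sec:contractions}, we state the main inequality and reduce it
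to a statement about permutation classes whose contractions have few ones. We
call such classes sparse.

In Section \ref{sec:upper}, we bound the growth rate of a sparse class. As in
\cite{Cibulka,Klazar}, we look at a permutation through a sequence of coarser
and coarser grids. The main difference is that we use, on each scale, all
vertical translates of the grid and two overlapping horizontal translates at
the same time. We combine these constraints in a random subset of the square.
The passage from point configurations of small covering area to the
exponential moment of a random area goes back to Widom and Rowlinson
\cite{WR}. Our random set is chosen so that this moment can be estimated by
the method of Lieb, Schultz and Mattis \cite{LSM}, which Pfeuty \cite{Pfeuty}
applied to the Ising chain in a transverse field.

Finally, in Section \ref{sec:lower} we construct sparse classes of large
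growth rate. They show that sparseness alone cannot give $C_*\le0.9$. The
bounds are collected in Table \ref{table:bounds}.

\begin{table}[h]
{\small
\begin{tabular}{l|l|l}
Constant & Bound & Reference\\ \hline
$C_*$ & $\ge1/4$ & \cite{FH,Regev}\\
$C_*$ & $\le2.88$ & \cite{Cibulka}\\
$C_*$ & $<1.91$ & Theorem \ref{th:main}\\ \hline
Its analogue for sparse classes & $<1.91$ & Theorem \ref{th:sparse}\\
Its analogue for sparse classes & $>0.9$ & Theorem \ref{th:lower}\\ \hline
\end{tabular}
}
\medskip
\caption{Bounds on the constant in the quadratic inequality}
\label{table:bounds}
\end{table}

\section{Contractions of pattern-avoiding permutations}\label{sec:contractions}

In this section we state our upper bounds and derive the one for patterns from
the one for classes. All logarithms are natural. Define
\begin{equation}\label{eq:constants}
V=\log(10+4\sqrt5),\qquad
\kappa=\frac12\sqrt{\frac4\pi+1-\sqrt5},\qquad
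K=\frac{(2+\sqrt5)\,V}{2(1-\kappa)^2}.
\end{equation}
Since $V<2.942$, $\kappa<0.0965$ and $(2+\sqrt5)/2<2.1181$, we have $K<7.64$.

\begin{theorem}\label{th:main}
For every pattern $\tau$ of length at least $2$,
\[
s_\tau\le\frac K4\,c_\tau^2<1.91\,c_\tau^2.
\]
In particular, $C_*<2$, and $|\Sym_n(\tau)|<(1.91\,c_\tau^2)^n$ for all
$n\ge1$.
\end{theorem}

Divide the board of a permutation into $a$ horizontal strips and $b$ vertical
strips, some of which may be empty. This produces $ab$ \emph{boxes}. The
corresponding \emph{contraction} is the $a\times b$ matrix that has a one for
each box containing a dot. For example, if we cut the board of $25314$ after
its second row and after its second column, then all four entries of the
contraction are ones.

Given $\alpha,\beta>0$, we call a permutation class
\emph{$(\alpha,\beta)$-sparse} if, for all $a,b\ge1$, every $a\times b$
contraction of each of its members has at most $\alpha a+\beta b$ ones.

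\begin{theorem}\label{th:sparse}
If $\C$ is an $(\alpha,\beta)$-sparse permutation class, then
\[
\gr(\C)\le K\alpha\beta\le\frac K4(\alpha+\beta)^2.
\]
\end{theorem}

This theorem is proved in Section \ref{sec:upper}. It applies to pattern
avoidance because of the following lemma.

\begin{lemma}\label{lem:linear}
For every pattern $\tau$ of length at least $2$, there exist
$\alpha,\beta\ge1$ with $\alpha+\beta=c_\tau$ such that the class of
$\tau$-avoiding permutations is $(\alpha,\beta)$-sparse.
\end{lemma}

\begin{proof}
Write $\ex=\ex_\tau$ and $c=c_\tau$. Place two $\tau$-avoiding matrices along
the increasing diagonal if $\tau$ is not a direct sum of two nonempty
patterns, and along the decreasing diagonal otherwise. The resulting matrix
avoids $\tau$, so
\[
\ex(a+a',b+b')\ge\ex(a,b)+\ex(a',b').
\]
In particular, $\ex(n,n)\le cn$ for all $n$.

Let $a>b$ and $a'<b'$. Joining $b'-a'$ matrices of size $a\times b$ and $a-b$
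matrices of size $a'\times b'$ gives a square matrix of side
$(b'-a')b+(a-b)b'$. Therefore,
\[
(b'-a')\ex(a,b)+(a-b)\ex(a',b')\le c\bigl((b'-a')b+(a-b)b'\bigr),
\]
or equivalently,
\[
\frac{\ex(a,b)-cb}{a-b}\le\frac{cb'-\ex(a',b')}{b'-a'}.
\]
Let $\alpha$ be the supremum of the left-hand side over $a>b$, and let
$\beta=c-\alpha$. Then $\ex(a,b)\le cb+\alpha(a-b)=\alpha a+\beta b$ in each
of the cases $a>b$, $a=b$ and $a<b$. Since $\ex(a,1)=a$ and $\ex(1,b)=b$ for
all $a$ and $b$, we have $\alpha,\beta\ge1$.

If a contraction of $\sigma$ contains $\tau$, then choosing one dot from each
box of the occurrence shows that $\sigma$ contains $\tau$. Hence an
$a\times b$ contraction of a $\tau$-avoiding permutation has at most
$\ex(a,b)$ ones, and the lemma follows.
\end{proof}

Theorem \ref{th:main} is now a consequence of Theorem \ref{th:sparse}, Lemma
\ref{lem:linear} and (\ref{eq:SW}).

\section{An upper bound for sparse classes}\label{sec:upper}

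In this section we prove Theorem \ref{th:sparse}. Fix an
$(\alpha,\beta)$-sparse class $\C$ and an integer $n\ge1$. Let $Q=[0,n)^2$,
and write $|D|$ for the area of a set $D\subseteq Q$.

An $n$-tuple of points of $Q$ with distinct abscissas and distinct ordinates
determines a permutation in $\Sym_n$. Let $\Omega\subseteq Q^n$ be the set of
tuples whose permutation belongs to $\C$. All permutations arise from sets of
tuples of the same volume, so
\begin{equation}\label{eq:volume}
\mathrm{vol}(\Omega)=\frac{n^{2n}}{n!}\,|\C_n|.
\end{equation}
For $P\in\Omega$, we write $P\subseteq U$ if all points of $P$ lie in $U$. We
will construct a random set that has a small area, but contains each
$P\in\Omega$ with a reasonably large probability.

\subsection{A random subset of the square}\label{subsec:random}
Given $z>0$, let
\begin{equation}\label{eq:parameters}
\delta=\sqrt{\frac{2V\beta}{(2+\sqrt5)\,\alpha z}},\qquad
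J=\frac{z\delta}{4},\qquad A=(\sqrt5+2)J,\qquad B=(\sqrt5-2)J.
\end{equation}
A \emph{switch} is a stationary right-continuous Markov chain
$(\xi(y))_{0\le y\le n}$ on $\{0,1\}$ that jumps from $1$ to $0$ at rate $A$
and from $0$ to $1$ at rate $B$. It is in state $1$ with probability
\[
p=\frac{B}{A+B}=\frac{1}{10+4\sqrt5}=e^{-V}.
\]
Let $N=\lceil n/\delta\rceil$, and take independent switches
$\xi_0,\xi_1,\dots,\xi_N$. For $1\le i\le N$, call
$I_i=[(i-1)\delta,i\delta)$ the $i$th \emph{column}. Define
\[
U(z)=\bigcup_{i=1}^N
\bigl\{(x,y)\in Q: x\in I_i \text{ and } \xi_{i-1}(y)=\xi_i(y)=1\bigr\}.
\]
Thus the switch $\xi_i$ controls the vertical strip over
$[(i-1)\delta,(i+1)\delta)$. Every point of $Q$ is controlled by one switch of
even index and one of odd index. Almost surely, $U(z)$ is a finite union of
rectangles. (All our rectangles have sides parallel to the axes.)

\begin{lemma}\label{lem:cover}
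For every $P\in\Omega$,
\[
\Prob\bigl(P\subseteq U(z)\bigr)\ge
\exp\Bigl(-2(1-\kappa)\sqrt{K\alpha\beta z}\;n-4V(\alpha+\beta)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $h=V/A$. If a switch is in state $1$ at height $y$, then it is in state
$1$ at height $y+g$ with probability $p+(1-p)e^{-(A+B)g}$. This is at least
$p=e^{-Ah}$. It is also at least $e^{-Ag}$, the probability of making no jump.
Hence it is at least $e^{-A\min(g,h)}$.

Suppose that the points of $P$ controlled by $\xi_i$ have ordinates
$y_1<\dots<y_m$, and let $\ell_i$ be the length of the set
$\bigcup_{j=1}^m(y_j-h,y_j]$. For $m\ge1$ we have
\[
\ell_i=h+\sum_{j=1}^{m-1}\min(y_{j+1}-y_j,h),
\]
while $\ell_i=0$ for $m=0$. By the Markov property, $\xi_i$ is in state $1$ at
all of these heights with probability at least $e^{-A\ell_i}$. The switches
are independent, so
\begin{equation}\label{eq:lengths}
\Prob\bigl(P\subseteq U(z)\bigr)\ge\exp\Bigl(-A\sum_{i=0}^N\ell_i\Bigr).
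\end{equation}

Note that $\ell_i$ is the measure of the set of $u\in\mathbb R$ for which
$[u,u+h)$ contains some $y_j$. Thus, if $u$ is uniform in $[0,h)$, then
$\ell_i/h$ is the expected number of intervals $[u+th,u+(t+1)h)$,
$t\in\mathbb Z$, that contain some $y_j$. These intervals divide $Q$ into at
most $n/h+2$ horizontal strips. The switches of even index divide $Q$ into at
most $n/(2\delta)+2$ vertical strips. For each $u$, the two divisions give a
contraction of the permutation of $P$. Since $\C$ is sparse, we obtain
\[
\sum_{i\text{ even}}\ell_i\le
h\left(\alpha\Bigl(\frac nh+2\Bigr)+\beta\Bigl(\frac n{2\delta}+2\Bigr)\right).
\]
The same bound holds for odd $i$. Adding the two bounds and using $Ah=V$, we
get
\[
A\sum_{i=0}^N\ell_i\le\Bigl(2A\alpha+\frac{V\beta}{\delta}\Bigr)n+4V(\alpha+\beta).
\]
By (\ref{eq:constants}) and (\ref{eq:parameters}),
\[
2A\alpha=\frac{V\beta}{\delta}
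=\sqrt{\frac{(2+\sqrt5)V\alpha\beta z}{2}}
=(1-\kappa)\sqrt{K\alpha\beta z}.
\]
Substituting this in (\ref{eq:lengths}) gives the result.
\end{proof}

\subsection{The Ising chain}\label{subsec:ising}
To estimate the area of $U(z)$, we need a bound on an eigenvalue. Let
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
On a tensor product of copies of $\mathbb C^2$, we denote by $X_i$ and $Z_i$
these matrices acting on the factor with index $i$. They are Hermitian
involutions, $X_iZ_i=-Z_iX_i$, and matrices with different indices commute.
The computation below follows the method of \cite{LSM,Pfeuty}. We include it
because we need a bound for chains of every length, with boundary terms.

\begin{lemma}\label{lem:ising}
For every $r\ge0$, the largest eigenvalue of
\[
T=\sum_{i=0}^rX_i+\sum_{i=1}^rZ_{i-1}Z_i-Z_0-Z_r
\]
is at most $4r/\pi+\sqrt5$.
\end{lemma}

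\begin{proof}
Add two tensor factors, with indices $-1$ and $r+1$. Let
$T_0,T_1,\dots,T_{2r+3}$ be the sequence
\[
X_{-1},\ Z_{-1}Z_0,\ X_0,\ Z_0Z_1,\ X_1,\ \dots,\ X_r,\ Z_rZ_{r+1},
\]
and put $T'=T_1+\dots+T_{2r+3}$. The subspace on which $Z_{-1}=Z_{r+1}=-1$ is
invariant under $T'$, and $T'$ acts there as $T$. Hence it is enough to bound
the eigenvalues of $T'$.

Two terms of the sequence anticommute if they are consecutive, and commute
otherwise. Write $\ii=\sqrt{-1}$, and define $g_0=T_0$ and
$g_j=\ii g_{j-1}T_j$ for $1\le j\le2r+3$. Then $g_j$ is a scalar multiple of
$T_0T_1\cdots T_j$. Therefore, for $l\ge1$, it anticommutes with $T_l$ if
$l\in\{j,j+1\}$, and commutes with $T_l$ otherwise. It follows by induction
that each $g_j$ is a Hermitian involution. If $l>j$, then $g_l$ is a scalar
multiple of $g_jT_{j+1}\cdots T_l$, so $g_j$ and $g_l$ anticommute. Moreover,
$T_j=-\ii g_{j-1}g_j$, which gives
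\[
T'=-\frac{\ii}{2}\sum_{j,l=0}^{2r+3}S_{jl}\,g_jg_l.
\]
Here $S$ is the real skew-symmetric matrix of size $2r+4$ with
$S_{j-1,j}=1$, $S_{j,j-1}=-1$, and all other entries equal to zero.

The matrix $S$ is similar to $\ii$ times the adjacency matrix of a path on
$2r+4$ vertices. Its eigenvalues are thus $\pm\ii\varepsilon_l$, where
\[
\varepsilon_l=2\cos\frac{l\pi}{2r+5}>0,\qquad 1\le l\le r+2.
\]
A real orthogonal change of basis brings $S$ to block diagonal form, with
blocks $\left(\begin{smallmatrix}0&\varepsilon_l\\-\varepsilon_l&0\end{smallmatrix}\right)$.
The same change turns the $g_j$ into Hermitian involutions $g'_j$ that again
anticommute in pairs, and
\[
T'=\sum_{l=1}^{r+2}\varepsilon_l\,(-\ii g'_{2l-2}g'_{2l-1}).
\]
Each matrix in parentheses is a Hermitian involution, so it has norm $1$.
Consequently, all eigenvalues of $T'$ are at most
\[
\sum_{l=1}^{r+2}2\cos\frac{l\pi}{2r+5}=\csc\frac{\pi}{4r+10}-1.
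\]
Finally, $\csc x-1/x$ is increasing on $(0,\pi)$, since its Taylor
coefficients are nonnegative, and $\csc(\pi/10)=1+\sqrt5$. Hence
\[
\csc\frac{\pi}{4r+10}-1\le\frac{4r+10}{\pi}+\Bigl(1+\sqrt5-\frac{10}{\pi}\Bigr)-1
=\frac{4r}{\pi}+\sqrt5.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:area}
If $D\subseteq Q$ is a finite union of rectangles, then
\[
\E\exp\bigl(z\,|D\cap U(z)|\bigr)\le\exp\bigl(\kappa^2z\,|D|\bigr).
\]
\end{lemma}

\begin{proof}
For $1\le i\le N$, let $\delta w_i(y)$ be the length of the set
$\{x\in I_i:(x,y)\in D\}$. The vector $w(y)\in[0,1]^N$ is a step function of
$y$. Since $z\delta=4J$, we have
\[
z\,|D\cap U(z)|=\int_0^n4J\sum_{i=1}^Nw_i(y)\,\xi_{i-1}(y)\,\xi_i(y)\,dy.
\]
The chain $(\xi_0,\dots,\xi_N)$ is reversible. Thus its generator $G$ is
self-adjoint on the space of functions on $\{0,1\}^{N+1}$, with the inner
product given by the stationary distribution. For $w\in[0,1]^N$, let
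\[
H_w=G+4J\sum_{i=1}^Nw_i\,\xi_{i-1}\xi_i,
\]
where $\xi_i$ now stands for multiplication by the coordinate with index $i$.
Denote by $\lambda(w)$ the largest eigenvalue of $H_w$.

Suppose that $w(y)$ takes the values $w^1,\dots,w^m$ on consecutive intervals
of lengths $h_1,\dots,h_m$. The Feynman--Kac formula for finite Markov chains
gives
\[
\E\exp\bigl(z\,|D\cap U(z)|\bigr)
=\bigl\langle\mathbf 1,\ e^{h_1H_{w^1}}\cdots e^{h_mH_{w^m}}\mathbf 1\bigr\rangle
\le\exp\int_0^n\lambda(w(y))\,dy,
\]
because the constant function $\mathbf 1$ has norm $1$ and $e^{hH_w}$ has norm
$e^{h\lambda(w)}$. We claim that
\begin{equation}\label{eq:lambda}
\lambda(w)\le4J\kappa^2\sum_{i=1}^Nw_i.
\end{equation}
This will prove the lemma, since $4J\int_0^n\sum_iw_i(y)\,dy=z|D|$.

The function $\lambda$ is convex and the right-hand side of (\ref{eq:lambda})
is linear, so we may assume that $w\in\{0,1\}^N$. Join the switches $i-1$ and
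$i$ whenever $w_i=1$. This partitions the switches into groups of consecutive
ones, and $H_w$ is a sum of operators that act on different groups. It
therefore suffices to show that, for $r\ge0$, the operator of a group of $r+1$
switches has largest eigenvalue at most $4J\kappa^2r$.

For each switch, use the orthonormal basis formed by the normalized indicator
functions of the states $1$ and $0$, in this order. In this basis, its
generator is
\[
\begin{pmatrix}-A&\sqrt{AB}\\ \sqrt{AB}&-B\end{pmatrix}=J\bigl(X-2Z-\sqrt5\bigr),
\]
and multiplication by its state is $(1+Z)/2$. If we number the switches of the
group from $0$ to $r$, then the operator of the group is
\[
J\sum_{i=0}^r\bigl(X_i-2Z_i-\sqrt5\bigr)+J\sum_{i=1}^r(1+Z_{i-1})(1+Z_i)
=J\bigl(T+r-(r+1)\sqrt5\bigr),
\]
with $T$ as in Lemma \ref{lem:ising}. By that lemma, its eigenvalues are at
most
\[
Jr\Bigl(\frac4\pi+1-\sqrt5\Bigr)=4J\kappa^2r,
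\]
which proves (\ref{eq:lambda}).
\end{proof}

\begin{remark}
The last computation explains the rates in (\ref{eq:parameters}). The relation
$A-B=4J$ cancels the terms $Z_i$ in the interior of a group. The relation
$AB=J^2$ gives the terms $X_i$ and $Z_{i-1}Z_i$ the same coefficient, which is
the critical point of the Ising chain.
\end{remark}

\subsection{Combining the scales}\label{subsec:scales}
We can now complete the proof of Theorem \ref{th:sparse}. Put
\[
z_j=\frac{\kappa^{2j}}{K\alpha\beta},\qquad j\ge0,
\]
and let $m$ be the least positive integer such that $z_mn^2\le1$. Then
$m=O(\log(n+1))$, where the implied constant depends only on $\alpha$ and
$\beta$. Take independent random sets $U_0,\dots,U_{m-1}$, with $U_j$
distributed as $U(z_j)$. Let
\[
W_j=U_j\cap U_{j+1}\cap\dots\cap U_{m-1}\quad(0\le j<m),\qquad W_m=Q.
\]
Conditioning on $W_{j+1}$ and applying Lemma \ref{lem:area} with $D=W_{j+1}$,
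we see that $\E e^{z_j|W_j|}\le\E e^{z_{j+1}|W_{j+1}|}$. Hence
$\E e^{z_0|W_0|}\le e^{z_mn^2}\le e$. Since $x^n\le n!\,e^x$ for $x\ge0$, it
follows that
\begin{equation}\label{eq:small}
\E|W_0|^n\le e\,n!\,z_0^{-n}=e\,n!\,(K\alpha\beta)^n.
\end{equation}

On the other hand, Lemma \ref{lem:cover} shows that each $P\in\Omega$
satisfies
\[
\Prob(P\subseteq W_0)\ge
\prod_{j=0}^{m-1}\exp\bigl(-2(1-\kappa)\kappa^jn-4V(\alpha+\beta)\bigr)
\ge e^{-2n-4V(\alpha+\beta)m}.
\]
Integrating over $\Omega$, we get
\begin{equation}\label{eq:large}
e^{-2n-4V(\alpha+\beta)m}\,\mathrm{vol}(\Omega)
\le\int_{Q^n}\Prob(P\subseteq W_0)\,dP=\E|W_0|^n.
\end{equation}
Now (\ref{eq:volume}), (\ref{eq:small}) and (\ref{eq:large}) yield
\[
|\C_n|\le e^{1+4V(\alpha+\beta)m}\left(\frac{n!\,e^n}{n^n}\right)^2(K\alpha\beta)^n.
\]
By Stirling's formula and the bound on $m$, the factor in front of
$(K\alpha\beta)^n$ grows at most polynomially in $n$. Thus
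$\gr(\C)\le K\alpha\beta$. This proves Theorem \ref{th:sparse}, and with it
Theorem \ref{th:main}.

\section{A lower bound for sparse classes}\label{sec:lower}

For monotone patterns we have $s_\tau=c_\tau^2/4$. In this section we show
that sparse classes can grow considerably faster, so that the constant in
Theorem \ref{th:sparse} is within a factor of $2.13$ of the best one. The
classes that we construct are not defined by avoiding a single pattern, and
they give no new lower bound on $C_*$.

\begin{theorem}\label{th:lower}
There exist arbitrarily large $\alpha$ and $(\alpha,\alpha)$-sparse
permutation classes $\C$ with $\gr(\C)>0.9\,(2\alpha)^2$.
\end{theorem}

Let
\[
\gamma=\max_{t>0}\frac{1-e^{-t}}{\sqrt t}.
\]
The maximum is attained at the positive root of $e^t=1+2t$, which exceeds
$5/4$. Its value is $2\sqrt t/(1+2t)$, a decreasing function for $t>1/2$.
Hence $\gamma<0.639$, and so $1/(e\gamma^2)>0.9$. Fix $\varepsilon>0$ such
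that
\begin{equation}\label{eq:epsilon}
\frac{1}{e(\gamma+\varepsilon)^2}>0.9.
\end{equation}
Put $d=(\gamma+\varepsilon)\sqrt n/2$. We call $\sigma\in\Sym_n$ \emph{good}
if, for every $\ell\ge1$, any $\ell$ lines drawn between consecutive rows or
consecutive columns of its board create at most $d\ell$ nonempty boxes.

\begin{lemma}\label{lem:good}
If $n$ is large enough, then at least half of the permutations in $\Sym_n$ are
good.
\end{lemma}

\begin{proof}
Any $\ell$ lines create $a$ horizontal and $b$ vertical strips, where
$a+b=\ell+2$. If $1\le\ell\le d$ and $d\ge3$, then
$ab\le(\ell+2)^2/4\le d\ell$. So we need only consider $\ell>d$. Fix such a set
of lines, and let $f(\sigma)$ be the number of nonempty boxes of a uniformly
random $\sigma\in\Sym_n$.

At most $n^{1/4}(a+b)$ boxes have a side longer than $n^{3/4}$. Any other box,
with $x$ rows and $y$ columns, is empty with probability
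\[
\prod_{i=0}^{y-1}\Bigl(1-\frac{x}{n-i}\Bigr)
\ge\exp\Bigl(-\frac{xy}{n-x-y}\Bigr)\ge e^{-xy/n'},
\qquad\text{where } n'=n-2n^{3/4}.
\]
Thus it is nonempty with probability at most $\gamma\sqrt{xy/n'}$. By the
Cauchy--Schwarz inequality, the square roots of the heights of the horizontal
strips sum to at most $\sqrt{an}$, and those of the widths of the vertical
strips sum to at most $\sqrt{bn}$. Therefore,
\[
\E f\le n^{1/4}(a+b)+\frac{\gamma n\sqrt{ab}}{\sqrt{n'}}
\le\Bigl(\gamma+\frac\varepsilon2\Bigr)\frac{\sqrt n}{2}\,\ell
\]
for large $n$, uniformly over all sets of $\ell>d$ lines.

Interchanging two entries of $\sigma$ changes $f$ by at most $2$. Hence the
martingale obtained by revealing the entries one at a time has increments of
absolute value at most $2$. Azuma's inequality \cite{Azuma} then gives
$\Prob(f\ge\E f+t)\le e^{-t^2/(8n)}$ for $t>0$. Taking
$t=\varepsilon\ell\sqrt n/4$, we obtain
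\[
\Prob(f>d\ell)\le e^{-\varepsilon^2\ell^2/128}.
\]
There are at most $(2n)^\ell$ sets of $\ell$ lines, and
$\sum_{\ell>d}(2n)^\ell e^{-\varepsilon^2\ell^2/128}$ tends to $0$ as
$n\to\infty$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $\C$ consist of all patterns contained in direct sums of good permutations
of length $n$. Divide the board of such a direct sum into $a$ horizontal and
$b$ vertical strips. Each of the $a+b-2$ dividing lines cuts through at most
one summand. Hence the summands that are cut occupy at most $d(a+b-2)$ boxes
in all. Every other summand lies in a single box. These boxes form a weakly
increasing chain, so there are at most $a+b-1$ of them. Deleting dots does not
increase the number of nonempty boxes. Thus $\C$ is $(\alpha,\alpha)$-sparse
with $\alpha=d+1$.

By Lemma \ref{lem:good}, we have $|\C_{mn}|\ge(n!/2)^m$ for all $m\ge1$.
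Consequently, as $n\to\infty$,
\[
\frac{\gr(\C)}{(2\alpha)^2}\ge\frac{(n!/2)^{1/n}}{(2d+2)^2}
=\frac{1+o(1)}{e(\gamma+\varepsilon)^2}.
\]
By (\ref{eq:epsilon}), this exceeds $0.9$ for all sufficiently large $n$.
\end{proof}

\end{document}
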